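\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Mu}{\mathrm{M}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mg}{\mathsf{m}}
\newcommand{\spl}{\mathsf{s}}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\coinv}{\operatorname{coinv}}

\title{\bf On the Yang--Baxter equation for arbitrary highest weight representations of $U_q(\widehat{sl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit formula for the $R$-matrix of $U_q(\widehat{sl}_n)$, for any $n$, in the tensor product of two evaluation representations with arbitrary highest weights. In the Gelfand--Tsetlin basis, a matrix element is the partition function of a face model on an $n\times n$ square whose spins are pairs of Young diagrams. It is a finite sum of products of $q$-Pochhammer symbols, it contains no projectors, and the number of summations depends only on $n$. The formula holds term by term for all finite-dimensional evaluation representations and for generic complex weights. It also covers all skew representations. At the remaining complex weights we prove that its singularities are removable in a Poincar\'e--Birkhoff--Witt basis. For $n=2$ it becomes a single sum for the higher spin six-vertex model.
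\end{abstract}

\section{Introduction}

In this paper we calculate the matrix elements of the trigonometric $R$-matrix of type $A$ with no restriction on the rank or on the form of the two highest weights.

There are three classical constructions of higher $R$-matrices. Fusion \cite{KRS} applies to any Young diagrams \cite{Che,PdA}, but involves projectors. The spectral decomposition \cite{Jim85,DGZ} requires Clebsch--Gordan coefficients and works best for multiplicity-free products. The universal $R$-matrix \cite{TK} is an infinite ordered product. It was evaluated on Verma modules for $n=2$ in \cite{KST}; see \cite{Zh} for recent results on its triangular factors.

For $n=2$, Mangazeev \cite{Man} expressed the matrix elements for arbitrary complex weights as a terminating ${}_4\phi_3$ series, and asked for a generalization to higher rank. Bosnjak and Mangazeev \cite{BM} obtained an $(n-1)$-fold sum for two symmetric tensor representations, that is, for diagrams with one row. This formula is closely related to the stochastic $R$-matrix of \cite{KMMO} and was extended to superalgebras in \cite{ABW}. For general weights, a factorized integral operator is known for the group $SL(n,\mathbb C)$ \cite{DM}, and ingredients of its $q$-deformation were studied in \cite{KK}. We are not aware of an earlier closed formula for the matrix elements for a general pair of weights, or even for a general pair of rectangular diagrams.

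Our main result is such a formula. Let $D$ and $D'$ be two Young diagrams, which may be skew. The box in row $r$ and column $s$ has content $c=u+s-r$ in $D$ and $c=v+s-r$ in $D'$. The spectral parameter is $z=q^{2(u-v)}\notin q^{2\mathbb Z}$. A \emph{spin} is a subset of $D\sqcup D'$ which, together with any box, contains its left and upper neighbours. We write $\alpha\prec\gamma$ if $\alpha\subset\gamma$ and $\gamma\sm\alpha$ is a horizontal strip, i.e.\ has no two boxes in one column of the same diagram. The representation $V(D)$ has a basis $\xi_\Lambda$ labelled by the Gelfand--Tsetlin \emph{patterns}
\[
\Lambda=(\emptyset=\Lambda_0\prec\Lambda_1\prec\dots\prec\Lambda_n=D).
\]
With $[x]=(q^x-q^{-x})/(q-q^{-1})$, put
\begin{equation}\label{S}
g(A,B)=\prod_{x\in A,\;y\in B}\frac{[c(y)-c(x)+1]}{[c(y)-c(x)]},\qquad
S(\alpha,\beta,\gamma)=g(\beta\sm\alpha,\gamma\sm\beta)
\end{equation}
if $\alpha\subset\beta\subset\gamma$ and $\alpha\prec\gamma$, and put $S=0$ otherwise. A face with $\alpha\prec\beta\prec\gamma$ and $\alpha\prec\beta'\prec\gamma$ has three possible weights:
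\begin{equation}\label{W}
\begin{split}
W^0(\alpha,\beta,\beta',\gamma)&=S(\alpha,\beta',\gamma),\\
W^\pm(\alpha,\beta,\beta',\gamma)&=\delta_{|\alpha|+|\gamma|,|\beta|+|\beta'|}
\sum_{\alpha\subset\tau\subset\beta\cap\beta'}(-q^{\mp1})^{|\tau|-|\alpha|}\,S(\alpha,\tau,\beta)\,S(\tau,\beta',\gamma),
\end{split}
\end{equation}
where $\tau$ runs over spins. Let $\Lambda,\Lambda'$ be patterns for $D$ and $\Mu,\Mu'$ patterns for $D'$. Place spins $\sigma_{ij}$, $0\le i,j\le n$, on a square with the boundary conditions
\begin{equation}\label{bc}
\sigma_{i0}=\Lambda_i,\qquad \sigma_{ni}=D\sqcup\Mu_i,\qquad
\sigma_{0i}=\Lambda'_i,\qquad \sigma_{in}=D\sqcup\Mu'_i .
\end{equation}
The formula is
\begin{equation}\label{main}
R_{\Lambda,\Mu}^{\Lambda',\Mu'}=\sum_{\sigma}\ \prod_{i,j=1}^n
W^{\operatorname{sgn}(i-j)}(\sigma_{i-1,j-1},\sigma_{i,j-1},\sigma_{i-1,j},\sigma_{ij}),
\end{equation}
where the sum is over the inner spins with $\sigma_{i-1,j}\prec\sigma_{ij}$ and $\sigma_{i,j-1}\prec\sigma_{ij}$.

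\begin{theorem}\label{T1}
The operator $R(\xi_\Lambda\otimes\xi_\Mu)=\sum R_{\Lambda,\Mu}^{\Lambda',\Mu'}\xi_{\Lambda'}\otimes\xi_{\Mu'}$ on $V(D)\otimes V(D')$ is invertible, and $R\,\Delta(x)=\Delta^{\rm op}(x)R$ for all $x\in U_q(\widehat{sl}_n)$. For any three diagrams whose pairwise spectral parameters lie outside $q^{2\mathbb Z}$,
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\]
\end{theorem}

This covers all finite-dimensional irreducible evaluation representations, including the Kirillov--Reshetikhin modules, and the skew representations of \cite{Che,NT}. For ordinary Young diagrams, \eqref{main} has at most $(n-1)^3$ summation variables, and the weight of the face $(i,j)$ has at most $i+j-2$. These numbers do not grow with the diagrams, which allows us to continue the formula to complex highest weights (Theorem~\ref{T2}).

The proof combines known tools: the seminormal representations of the affine Hecke algebra \cite{Che,Ram}, affine Schur--Weyl duality \cite{CP}, and the expansion of a crossing into ladders \cite{CKM,Bru}. The lower half of the square turns out to be a factorizing twist in the sense of Maillet and Sanchez de Santos \cite{MS}. For $n=2$ and arbitrary spins such twists were computed in \cite{Ter,Pf}.

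Section 2 introduces the representations. In Section 3 we identify the face weights with operators on words, and in Section 4 we prove Theorem~\ref{T1}. Section 5 treats complex weights and Section 6 the case $n=2$. Two computations are placed in the appendices.

\section{Conventions}

We fix $n\ge2$, a number $q$ which is not a root of unity, and a value of $\log q$. We write
\[
[x]_k=[x][x+1]\cdots[x+k-1],\qquad [k]!=[1]_k,\qquad \qb{k}{l}=\frac{[k]!}{[l]!\,[k-l]!}.
\]
The algebra $U=U_q(\widehat{sl}_n)$ has generators $e_i,f_i,K_i^{\pm1}$, $i\in\mathbb Z/n\mathbb Z$, with coproduct
\begin{equation}\label{cop}
\Delta e_i=e_i\otimes K_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i,\qquad \Delta K_i=K_i\otimes K_i .
\end{equation}
On $\mathbb C^n$ they act by $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$, $K_i=q^{E_{ii}-E_{i+1,i+1}}$, with indices modulo $n$.

A \emph{shape} is a disjoint union of skew diagrams, called pages, with contents defined as above and $q^{2(c(x)-c(y))}\notin q^{2\mathbb Z}$ for boxes on different pages. Spins and patterns are defined for any shape. The boxes of a horizontal strip have distinct values of $q^{2c}$, so \eqref{S} is finite. If $A$ and $B$ are segments of rows with contents $a+1,\dots,a'$ and $b+1,\dots,b'$, then
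\begin{equation}\label{tel}
g(\{x\},B)=\frac{[b'-c(x)+1]}{[b-c(x)+1]},\qquad
g(A,\{y\})=\frac{[c(y)-a]}{[c(y)-a']},\qquad
g(A,B)=\frac{[b'-a'+1]_{a'-a}}{[b-a'+1]_{a'-a}} .
\end{equation}
Thus $S$ is a product of ratios of $q$-Pochhammer symbols, one for each pair of rows.

The Hecke algebra $H_N$ has generators $T_1,\dots,T_{N-1}$ satisfying the braid relations and $(T_k-q)(T_k+q^{-1})=0$. Its affine extension has additional commuting invertible generators $X_1,\dots,X_N$, with $T_kX_kT_k=X_{k+1}$ and $T_kX_p=X_pT_k$ for $p\ne k,k+1$. A \emph{tableau} of a shape $D$ with $N$ boxes is an ordering $t=(x_1,\dots,x_N)$ of its boxes in which every initial segment is a spin. By \cite[Theorem 4.1]{Ram}, after transposing all matrices, the formulas
\begin{equation}\label{semi}
X_k|t\rangle=q^{2c(x_k)}|t\rangle,\qquad
T_k|t\rangle=\frac{q^d}{[d]}|t\rangle+\frac{[d-1]}{[d]}|t^{(k)}\rangle,\qquad d=c(x_{k+1})-c(x_k),
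\end{equation}
define a representation $\mathcal H_D$ of the affine Hecke algebra on the span of the tableaux. Here $t^{(k)}$ is $t$ with $x_k$ and $x_{k+1}$ exchanged, and $|t^{(k)}\rangle=0$ if this is not a tableau.

For a totally ordered alphabet, let $\mathcal W_N$ be the span of the words of length $N$. It is a right $H_N$-module, with $T_k$ acting on the letters in positions $k,k+1$ by
\begin{equation}\label{words}
(11)T=q\,(11),\qquad (12)T=(21),\qquad (21)T=(12)+(q-q^{-1})(21),
\end{equation}
where $1<2$ stand for any two letters. We define $V(D)=\mathcal W_N\otimes_{H_N}\mathcal H_D$. For the alphabet $1<\dots<n$ we have $\mathcal W_N=(\mathbb C^n)^{\otimes N}$, and by \cite[Theorem 4.2]{CP} the space $V(D)$ is a $U$-module with the following action. The generators act on words through the iterated coproduct \eqref{cop}. In the case of $e_0$ (respectively $f_0$), the term which changes the $p$-th letter also applies $X_p$ (respectively $X_p^{-1}$) to $\mathcal H_D$.

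Let us describe a basis of $V(D)$, for any alphabet. The words with $a_i$ copies of the letter $i$ span the module induced from the representation $T_k=q$ of $H_{a_1}\otimes H_{a_2}\otimes\cdots$. It is generated by the nondecreasing word $w_a$. The corresponding part of $V(D)$ is therefore the quotient of $\mathcal H_D$ by the vectors
\begin{equation}\label{coinv}
(T_k-q)|t\rangle=\frac{[d-1]}{[d]}\bigl(|t^{(k)}\rangle-|t\rangle\bigr),
\end{equation}
where positions $k$ and $k+1$ carry equal letters in $w_a$. If $x_k$ and $x_{k+1}$ are neighbours in a row, then $d=1$ and the relation is empty. If they are neighbours in a column, it says $|t\rangle=0$. Otherwise it says $|t\rangle=|t^{(k)}\rangle$.

Let $\Lambda_i$ consist of the first $a_1+\dots+a_i$ boxes of $t$. Tableaux with the same chain $\Lambda$ are connected by exchanges of the last kind, so
\[
\xi_\Lambda=w_a\otimes|t\rangle
\]
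depends only on $\Lambda$. Reading each $\Lambda_i\sm\Lambda_{i-1}$ by columns shows that $\xi_\Lambda=0$ unless $\Lambda$ is a pattern. There are no other relations, so the $\xi_\Lambda$ labelled by patterns form a basis.

If $D$ is an ordinary Young diagram $\lambda$ with at most $n$ rows, then $X_1=q^{2u}$. In this case $V(D)$ is the irreducible $U_q(gl_n)$-module with highest weight $\lambda$, and $U$ acts through Jimbo's evaluation homomorphism \cite{Jim86}, \cite[\S5]{CP}. In our conventions it reads
\begin{equation}\label{ev}
e_0=q^{2u+h_1+h_n-1}\mathcal F_{n-1},\qquad f_0=q^{-2u-h_1-h_n+1}\mathcal E_1 .
\end{equation}
Here $h_i$ counts the letters $i$, and
\[
\mathcal F_1=f_1,\quad \mathcal F_j=f_j\mathcal F_{j-1}-q^{-1}\mathcal F_{j-1}f_j,\qquad
\mathcal E_{n-1}=e_{n-1},\quad \mathcal E_j=e_j\mathcal E_{j+1}-q\,\mathcal E_{j+1}e_j .
\]
We shall only use that $e_0$ and $f_0$ are $q^{\pm2u}$ times fixed elements of $U_q(gl_n)$.

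\section{The face weights}

Let $1<2$ be two neighbouring letters of an alphabet, and let a word $w$ contain $a$ ones and $b$ twos. Let $\inv w$ be the number of pairs in which a $2$ stands to the left of a $1$, and put $\coinv w=ab-\inv w$. We use two operators, both of which ignore all other letters.

The \emph{merge} $\mg_{a,b}$ replaces the two letters by a single letter and multiplies by $q^{\inv w}$. The \emph{split} $\spl_{a,b}$ replaces the $a+b$ copies of one letter by $a$ ones and $b$ twos in all possible ways, and gives the resulting word $w$ the coefficient $q^{-\coinv w}$.

It is immediate from \eqref{words} that $\mg_{a,b}$ commutes with $H_N$. So does $\spl_{a,b}=q^{-ab}\mg_{a,b}^{\sf T}$, because the $T_k$ are symmetric matrices in the basis of words. Hence both operators act on the spaces $V(D)$. Showing only the affected part of a pattern, we have
\begin{equation}\label{ms}
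\mg_{a,b}\,\xi_{\alpha,\beta,\gamma}=\xi_{\alpha,\gamma},\qquad
\spl_{a,b}\,\xi_{\alpha,\gamma}=\sum_{\beta:\ |\beta\sm\alpha|=a}S(\alpha,\beta,\gamma)\,\xi_{\alpha,\beta,\gamma}.
\end{equation}
The first formula is clear, and the second is proved in Appendix A.

For $1\le i<n$, the generator $e_i$ splits one letter off the letters $i+1$ and merges it with the letters $i$; the generator $f_i$ does the opposite. Therefore
\begin{equation}\label{GT}
e_i\xi_\Lambda=\sum_x S(\Lambda_i,\Lambda_i\cup x,\Lambda_{i+1})\,\xi_{\Lambda+x},\qquad
f_i\xi_\Lambda=\sum_x S(\Lambda_{i-1},\Lambda_i\sm x,\Lambda_i)\,\xi_{\Lambda-x},
\end{equation}
where $\Lambda\pm x$ runs over the patterns obtained by adding a box to, or removing a box from, $\Lambda_i$. These are the Gelfand--Tsetlin formulas in the normalization used in Theorem~\ref{T1}.

Now define the ladders $L_p$ and the crossings $C^\pm$ by
\begin{equation}\label{C}
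L_p=\mg_{p,b-p}\,\spl_{b-p,a}\,\mg_{a-p,b}\,\spl_{p,a-p},\qquad
C^\pm=\sum_{p=0}^{\min(a,b)}(-q^{\mp1})^pL_p .
\end{equation}
The ladder changes the multiplicities of the letters according to
\[
(a,b)\to(p,a-p,b)\to(p,a+b-p)\to(p,b-p,a)\to(b,a).
\]
Four applications of \eqref{ms} give
\begin{equation}\label{CW}
C^\pm\xi_{\alpha,\beta,\gamma}=\sum_{\beta'}W^\pm(\alpha,\beta,\beta',\gamma)\,\xi_{\alpha,\beta',\gamma}.
\end{equation}
In the same way, $W^0$ is the matrix element of a merge followed by a split.

Suppose that $C^\pm$ acts on $a$ copies of a letter $\mathsf x$ and $b$ copies of a letter $\mathsf y$, with $\mathsf x<\mathsf y$. The result has $b$ copies of a smaller letter and $a$ copies of a larger one, which we again call $\mathsf y$ and $\mathsf x$. With this convention a crossing reverses the order of two letters in the alphabet. We need the following property, proved in Appendix B. \emph{If every $\mathsf x$ in a word $w$ stands to the left of every $\mathsf y$, then}
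\begin{equation}\label{key}
C^+w=w,\qquad\text{\emph{and the coefficient of $w$ in $C^-w'$ is $\delta_{w,w'}$ for every word $w'$.}}
\end{equation}

\section{The two triangles and the $R$-matrix}

A monotone lattice path from $(0,0)$ to $(n,n)$ carries a chain of $2n+1$ spins. This chain labels a basis vector of $V(D\sqcup D')$ for an alphabet of $2n$ letters. The sum \eqref{main} is obtained by moving the path, one face at a time, from the bottom and right sides of the square to the left and top sides. By Section 3, this gives
\[
R=\Psi\,\Phi_{D,D'},
\]
where the two factors are as follows.

The map $\Phi_{D,D'}:V(D)\otimes V(D')\to V(D\sqcup D')$ corresponds to the lower triangle. It first regards $\xi_\Lambda\otimes\xi_\Mu$ as the vector with the chain $(\Lambda_0,\dots,\Lambda_n,D\sqcup\Mu_1,\dots,D\sqcup\Mu_n)$ for the alphabet
\begin{equation}\label{alph}
1<\dots<n<1'<\dots<n'.
\end{equation}
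It then applies $C^+$ to every pair of letters $i,j'$ with $i>j$, which produces the order $1<1'<2<2'<\cdots$. Finally it merges each $i$ with $i'$.

The map $\Psi:V(D\sqcup D')\to V(D)\otimes V(D')$ corresponds to the upper triangle, and has the form $\Psi=\pi\Theta$. The operator $\Theta$ splits each letter $i$ into $i<i'$, with all possible multiplicities. It then applies $C^-$ to every pair $i',j$ with $i<j$, which restores the order \eqref{alph}. The map $\pi$ sends a chain whose middle spin is $D$ to the corresponding vector $\xi_{\Lambda'}\otimes\xi_{\Mu'}$, and sends all other chains to zero.

We first claim that the lower triangle is concatenation:
\begin{equation}\label{Phi}
\Phi_{D,D'}\bigl((w\otimes|t\rangle)\otimes(w'\otimes|t'\rangle)\bigr)=ww'\otimes|tt'\rangle .
\end{equation}
Put $k=|D|$ and $l=|D'|$. By \eqref{semi}, the map $|t\rangle\otimes|t'\rangle\mapsto|tt'\rangle$ commutes with all $X_p$ and with all $T_j$, $j\neq k$. Hence the right side of \eqref{Phi} is well defined, and it is a homomorphism of $U$-modules for the coproduct \eqref{cop}.

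It suffices to check \eqref{Phi} for nondecreasing $w$ and $w'$. The first step of $\Phi_{D,D'}$ gives $ww'\otimes|tt'\rangle$ with the letters of $w'$ primed. All unprimed letters stand to the left of all primed ones. By \eqref{key} the crossings do not change this word, and the merges remove the primes with coefficient $1$. This proves \eqref{Phi}.

Next we claim that the upper triangle inverts the concatenation in the opposite order:
\begin{equation}\label{Psi}
\Psi\,\Phi_{D',D}=g(D,D')\,\mathcal P,
\end{equation}
where $\mathcal P$ is the permutation of tensor factors. We have to compute $\pi\bigl(\Theta(w'w)\otimes|t't\rangle\bigr)$, where $t$ and $t'$ are tableaux of $D$ and $D'$. Here $\Theta(w'w)$ is a combination of words $\tilde w$ in the alphabet \eqref{alph}, and only those with $k$ unprimed letters can contribute.

Let $w_1$ and $w_2$ be the unprimed and primed subwords of such a word $\tilde w$. Let $r\le kl$ be the number of pairs in which a primed letter stands to the left of an unprimed one. By \eqref{words} we have $\tilde w=(w_1w_2)T_{j_1}\cdots T_{j_r}$, where each factor moves a primed letter one step to the left. Thus
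\[
\tilde w\otimes|t't\rangle=w_1w_2\otimes T_{j_1}\cdots T_{j_r}|t't\rangle .
\]
The $T_j$ with $j\ne k$ preserve the set of the first $k$ boxes of a tableau. Therefore $\pi(w_1w_2\otimes|t''\rangle)$ vanishes unless $t''=t_1t_2$ lists the boxes of $D$ first. In that case it equals $(w_1\otimes|t_1\rangle)\otimes(w_2\otimes|t_2\rangle)$, with the primes dropped.

The tableau $t't$ has $kl$ pairs in which a box of $D'$ precedes a box of $D$, and each $T_j$ removes at most one such pair. Hence $\tilde w$ contributes only if $r=kl$, that is, only if $\tilde w=w_2w_1$. Moreover, every $T_j$ must then act by the second term in \eqref{semi}. Each box $y\in D'$ is exchanged exactly once with each box $x\in D$, with $d=c(x)-c(y)$. This exchange has the coefficient
\[
\frac{[d-1]}{[d]}=\frac{[c(y)-c(x)+1]}{[c(y)-c(x)]},
\]
and so
\[
\pi(w_2w_1\otimes|t't\rangle)=g(D,D')\,(w_1\otimes|t\rangle)\otimes(w_2\otimes|t'\rangle).
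\]

It remains to find the coefficient of $w_2w_1$ in $\Theta(w'w)$. In this word all primed letters stand to the left of all unprimed ones. By the second part of \eqref{key}, the crossings $C^-$ do not change its coefficient. Each split contributes the factor $1$, since no $i$ precedes an $i'$. The coefficient is therefore $1$ if $w_1=w$ and $w_2=w'$ up to primes, and $0$ otherwise. This proves \eqref{Psi}.

We can now prove Theorem~\ref{T1}. Since $z\notin q^{2\mathbb Z}$, we have $g(D,D')\neq0$, so $\Phi_{D',D}$ is injective by \eqref{Psi}. A pattern for $D\sqcup D'$ is the same as a pair of patterns for $D$ and $D'$, so the dimensions agree and $\Phi_{D',D}$ is an isomorphism of $U$-modules. The same holds for $\Phi_{D,D'}$. Thus
\begin{equation}\label{twist}
\check R_{D,D'}:=\mathcal P R=g(D,D')\,\Phi_{D',D}^{-1}\,\Phi_{D,D'}
\end{equation}
is an isomorphism of $U$-modules $V(D)\otimes V(D')\to V(D')\otimes V(D)$. This is the first assertion.

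For three diagrams, let $\Phi_{D,D',D''}$ be the concatenation of three factors. By \eqref{Phi} it can be performed in two steps in either order. Hence $\check R$, acting on two adjacent factors, is the scalar $g$ times $\Phi^{-1}\Phi$ for the two corresponding orders of the three diagrams. Both sides of the braid form of the Yang--Baxter equation therefore telescope to
\[
g(D,D')\,g(D,D'')\,g(D',D'')\;\Phi_{D'',D',D}^{-1}\,\Phi_{D,D',D''}.
\]
This completes the proof of Theorem~\ref{T1}. Formula \eqref{twist} also gives the inversion relation $\check R_{D',D}\check R_{D,D'}=g(D,D')\,g(D',D)$.

\section{Complex highest weights}

Let $D$ and $D'$ be ordinary Young diagrams $\lambda$ and $\mu$, with rows $D_1,\dots,D_n$ and $D'_1,\dots,D'_n$. Put
\[
\sigma^0_{ij}=(D_1\cup\dots\cup D_{\max(i,j)})\sqcup(D'_1\cup\dots\cup D'_{\min(i,j)}).
\]
In a nonzero term of \eqref{main} we have $\sigma_{00}\prec\sigma_{11}\prec\cdots$, so $\sigma_{kk}$ has at most $k$ rows on each page. The spin $\sigma_{ij}$ lies in $\sigma_{kk}$ for $k=\max(i,j)$, and it also lies in $\sigma_{nj}$ and in $\sigma_{in}$. Together with the delta symbol in \eqref{W}, this gives
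\begin{equation}\label{size}
\sigma_{ij}\subset\sigma^0_{ij},\qquad
|\sigma_{ij}|=\begin{cases}|\Lambda_i|+|\Mu_j|,&i\ge j,\\ |\Lambda'_j|+|\Mu'_i|,&i\le j.\end{cases}
\end{equation}
The spin $\tau$ of an off-diagonal face $(i,j)$ satisfies
\[
\sigma_{i-1,j-1}\subset\tau\subset\sigma^0_{i,j-1}\cap\sigma^0_{i-1,j}=\sigma^0_{i-1,j-1}.
\]
Thus $\sigma_{ij}$ has $i+j-1$ independent row lengths and $\tau$ has $i+j-2$. Since $\sum_{i,j<n}(i+j-1)=(n-1)^3$, we obtain the counts stated in the Introduction.

We now label every spin by its \emph{depths}, the numbers of boxes missing from the ends of the rows of the corresponding $\sigma^0$. This applies in particular to the four boundary patterns. By \eqref{size}, the depths of the patterns bound all other depths. When the patterns have depth zero, \eqref{main} has a single term,
\begin{equation}\label{rho}
\rho=\prod_{i}g(D_i,D'_i)\prod_{i>j}g(D'_j,D_i)\,g(D_i,D'_j).
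\end{equation}
We normalize the $R$-matrix as $\bar R=R/\rho$.

Consider the gaps $\lambda_r-\lambda_{r+1}$ and $\mu_r-\mu_{r+1}$, $1\le r\le n$, where $\lambda_{n+1}=\mu_{n+1}=0$. Fix some of them to be nonnegative integers and call the others \emph{free}. The gaps with $r=n$ are always free; they only twist the modules by a one-dimensional representation. If all gaps are free we shall obtain Verma modules $V^+_\lambda$ and $V^+_\mu$. The intermediate choices include the symmetric tensors with complex weights of \cite{BM}. Below, ``generic'' means outside a countable union of hypersurfaces.

Fix also a Poincar\'e--Birkhoff--Witt (PBW) basis of the algebra generated by $f_1,\dots,f_{n-1}$. Let $G(\lambda)$ be the matrix, computed from \eqref{GT}, whose columns are these monomials applied to the pattern of depth zero.

\begin{theorem}\label{T2}
(a) Fix the depths of the four patterns. For large integer values of the free gaps, the set of terms of $\bar R_{\Lambda,\Mu}^{\Lambda',\Mu'}$ does not depend on these values. Each term is a fixed rational function of $z$, $q^{\lambda_r}$, $q^{\mu_r}$, given by \eqref{tel}. For generic complex values of the free gaps and of $z$, the same finite sum is the $R$-matrix of the irreducible evaluation modules with highest weights $\lambda$ and $\mu$, and it satisfies the Yang--Baxter equation.

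(b) Let all gaps be free. Every matrix element of
\[
\mathcal R=\bigl(G(\lambda)\otimes G(\mu)\bigr)^{-1}\,\bar R\;\bigl(G(\lambda)\otimes G(\mu)\bigr)
\]
is a Laurent polynomial in $z$, $q^{\lambda_r}$, $q^{\mu_r}$ divided by a product of factors $1-zm$, where each $m$ is a Laurent monomial in $q$, $q^{\lambda_r}$, $q^{\mu_r}$. For \emph{all} $\lambda,\mu\in\mathbb C^n$ and generic $z$, the operator $\mathcal R$ is the $R$-matrix of $V^+_\lambda\otimes V^+_\mu$ in the PBW basis. It satisfies the Yang--Baxter equation and descends to any pair of highest weight quotients.
\end{theorem}

We start with (a). The conditions on the spins are inequalities between the lengths of equal or adjacent rows. When the free gaps are large compared with the depths, these inequalities involve only the depths and the fixed gaps. So the set of terms is constant, and so are the exponents $|\tau|-|\alpha|$.

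Consider a factor $S=g(A,B)$ in one of the terms. Each of $A$ and $B$ consists of a bounded number of boxes near the ends of rows, together with at most one \emph{long} segment, which is a full row with a bounded tail removed. All contributions to $g(A,B)$, except that of two long segments, are products of a bounded number of the first two expressions in \eqref{tel}.

Two long segments meet exactly once in each face, namely in $W^0$ or in the second factor $S$ of $W^\pm$. They lie on different pages, and their full rows $A^0,B^0$ are those of the corresponding factor of \eqref{rho}. If $A^1$ and $B^1$ are the removed tails, then
\begin{equation}\label{long}
\frac{g(A^0\sm A^1,B^0\sm B^1)}{g(A^0,B^0)}=\frac{1}{g(A^1,B^0)\,g(A^0\sm A^1,B^1)} .
\end{equation}
This is again a product of a bounded number of the expressions \eqref{tel}. Thus each term of $\bar R$ is a fixed rational function, whose denominator depends on $z$ only through factors $1-zm$. By \eqref{GT} and \eqref{ev}, the matrix elements of the generators are also rational functions of $q^{\lambda_r}$, $q^{\mu_r}$, $q^{2u}$, $q^{2v}$.

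Any matrix element of a defining relation of $U$, of the intertwining relation or of the Yang--Baxter equation involves finitely many of these functions. It vanishes for all large integer values of the free gaps. Such points are Zariski dense, because $q$ is not a root of unity, so it vanishes identically.

Finally, irreducibility means that each weight space is generated from the highest vector and contains no other singular vector. For each weight space these are rank conditions on matrices with rational entries. They hold for large integer gaps, and hence generically. This proves (a).

For (b), note that $G(\lambda)$ is invertible as a matrix of rational functions. Indeed, for large integer gaps the PBW monomials of bounded degree give bases of the corresponding weight spaces. We use two standard facts.

First, the tensor product of two irreducible finite-dimensional $U$-modules is irreducible for generic $z$ \cite{Cha}. So the intertwining equations have a one-dimensional space of solutions over $\mathbb C(z)$, and therefore also over $\mathbb C((z))$.

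Second, the universal $R$-matrix \cite{Dri,TK,FR} gives a solution on evaluation modules of the form
\begin{equation}\label{univ}
q^{\sum_ih_i\otimes h_i}\sum_\beta\Omega_\beta,\qquad \Omega_0=1\otimes 1 .
\end{equation}
Here $\beta$ runs over the positive affine root cone, and $\Omega_\beta$ is a sum of tensor products of a monomial in the $e_i$ and a monomial in the $f_i$, each of degree $\beta$. By \eqref{ev}, the term $\Omega_\beta$ is proportional to $z^k$, where $k$ is the multiplicity of the root $\alpha_0$ in $\beta$. For fixed $k$, only finitely many terms act nontrivially on a given weight space of $V^+_\lambda\otimes V^+_\mu$.

Divide \eqref{univ} by its eigenvalue on the highest vector, which is $q^{\sum\lambda_i\mu_i}(1+O(z))$. In the PBW basis we obtain a power series $\mathcal R^{\rm u}(z)$ whose coefficients are Laurent polynomials in $q^{\lambda_r},q^{\mu_r}$. By the first fact, any given matrix element of $\mathcal R$ agrees with that of $\mathcal R^{\rm u}$ for all large integer gaps.

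Let $F$ be such a matrix element, and let $Q$ be the product of the factors $1-zm$ in its denominators. Then $QF$ is a Laurent polynomial in $z$ whose coefficients are rational in $q^{\lambda_r},q^{\mu_r}$. On a Zariski dense set these coefficients agree with those of $Q\mathcal R^{\rm u}$. Hence they are Laurent polynomials, which is the first assertion of (b).

The intertwining relation and the Yang--Baxter equation for $\mathcal R$ now specialize to all $\lambda$ and $\mu$. For all weights, the expansion of $\mathcal R$ in $z$ is $\mathcal R^{\rm u}$. It therefore preserves $N\otimes V^+_\mu+V^+_\lambda\otimes N'$ for any submodules $N$ and $N'$. This completes the proof of Theorem~\ref{T2}.

\section{The six-vertex case}

Let $n=2$, and let $D$ and $D'$ be single rows of lengths $I$ and $J$. Put $\zeta=v+J-u-I$. Let $i,j,i',j'$ be the depths of $\Lambda_1,\Mu_1,\Lambda'_1,\Mu'_1$. The only inner spin $\sigma_{11}$ has depths $k$ and $l$, where
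\[
k+l=i+j=i'+j',\qquad 0\le k\le\min(i,i').
\]
Write $D_{p,p'}$ for the set of boxes at distances $p,\dots,p'-1$ from the right end of $D$, and similarly for $D'$. Put $y=\zeta+k-l$. The four faces have the weights
\begin{align*}
(1,1):&\quad \qb{I-k}{i'-k}\,g(D_{i',I},D'_{l,J}), &
(2,1):&\quad \qb{J-j}{i-k}\qb{i}{k}\,g(D'_{l,J},D_{0,k})\,F^+_{i-k},\\
(2,2):&\quad \qb{l}{j'}\,g(D_{0,k},D'_{0,j'}), &
(1,2):&\quad g(D_{k,i'},D'_{l,J})\,g(D_{0,k},D'_{j',J})\,F^-_{i'-k}.
\end{align*}
The sums over $\tau$ are evaluated by the $q$-Chu--Vandermonde formula \cite{GR}:
\[
F^\pm_p=\sum_{m=0}^p(-q^{\mp1})^{p-m}\qb{p}{m}\frac{[y+p+1]_m}{[y+1]_m}=\frac{q^{\pm p(y+p)}\,[p]!}{[y+1]_p}.
\]
Multiplying the four weights and dividing by $\rho=g(D,D')$, we obtain
\begin{equation}\label{sl2}
\begin{split}
\bar R_{i,j}^{i',j'}={}&\delta_{i+j,i'+j'}\;q^{(i-i')\zeta+i'j'-ij}\\
&\times\sum_{k=0}^{\min(i,i')}\qb{i}{k}\qb{l}{j'}
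\frac{[J-l+1]_{i-k}\,[I-i'+1]_{i'-k}}{[y+1]_{i-k}\,[y+1]_{i'-k}}\;
\frac{[\zeta-J]_k\,[-\zeta-k]_l}{[\zeta-l]_k\,[-\zeta-I]_l}.
\end{split}
\end{equation}
This is a single sum, and it makes sense for all complex $I$ and $J$. By the uniqueness of the intertwiner, it describes the same operator as the formula of \cite{Man}, up to normalization and gauge. For $I=J=1$ it gives the six-vertex weights $1$, $[\zeta]/[\zeta+1]$ and $q^{\pm\zeta}/[\zeta+1]$.

\section{Conclusion}

We have expressed the $U_q(\widehat{sl}_n)$ $R$-matrix for two arbitrary highest weights as the partition function \eqref{main}. This extends the formula of \cite{Man} from $n=2$ to all ranks, and the formula of \cite{BM} from one-row diagrams to all diagrams.

Two limitations should be stated. For infinite-dimensional modules with non-generic weights, the Gelfand--Tsetlin basis may fail to exist and individual terms may be singular. Theorem~\ref{T2}(b) then gives the $R$-matrix only as a limit in the PBW basis. Also, we do not claim that the number of summations is minimal: for two one-row diagrams and $n>2$, the formula of \cite{BM} is shorter.

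It would be interesting to find analogues of \eqref{main} for superalgebras and for elliptic weights, and to derive $Q$-operators from it by sending one of the weights to infinity, as was done for $n=2$ in \cite{Man}.

\begin{appendices}

\section{}

Here we prove the second formula in \eqref{ms}. Let $\gamma\sm\alpha$ be a horizontal strip with $k$ boxes. We first split the corresponding letter into $k$ different letters, each occurring once. The coefficient of a word is $q^{-m}$, where $m$ counts the increasing pairs among these letters, so the order of the splits does not matter. By \eqref{words}, a nondecreasing word is mapped to $wY$, where $w$ is nondecreasing and
\[
Y=\sum_{\nu\in S_k}q^{\ell(\nu)-k(k-1)/2}\,T_\nu
\]
acts on the $k$ positions concerned. On these positions $T_jY=qY$.

Hence $\xi_{\alpha,\gamma}$ is mapped to $\sum_t\omega(t)\xi_t$, where $t=(x_1,\dots,x_k)$ runs over the admissible orderings of the strip and $\sum_t\omega(t)|t\rangle$ is annihilated by all $T_j-q$. By \eqref{coinv}, this means that $\omega(t)[d-1]=\omega(t^{(j)})[d+1]$ whenever both orderings are admissible. These relations determine $\omega$ up to a constant, and they are solved by
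\[
\omega_0(t)=\prod_{r<s}\frac{[c(x_s)-c(x_r)+1]}{[c(x_s)-c(x_r)]}.
\]

To find the constant, merge the $k$ letters again. This gives
\[
\sum_t\omega(t)=\sum_{\nu\in S_k} q^{2\ell(\nu)-k(k-1)/2}=[k]!\,.
\]
On the other hand, $\omega_0(t)=0$ exactly when some box precedes its left neighbour, that is, when $t$ is not admissible. The sum of $\omega_0$ over all $k!$ orderings equals $[k]!$ by \cite[III, (1.4)]{Mac}. Therefore $\omega=\omega_0$.

The complete splitting can also be done by first applying $\spl_{a,b}$ and then splitting both parts completely. Let $t_1$ and $t_2$ be admissible orderings of $\beta\sm\alpha$ and $\gamma\sm\beta$. The coefficient of $\xi_{\alpha,\beta,\gamma}$ in $\spl_{a,b}\,\xi_{\alpha,\gamma}$ is then
\[
\frac{\omega_0(t_1t_2)}{\omega_0(t_1)\,\omega_0(t_2)}=S(\alpha,\beta,\gamma).
\]

\section{}

Here we prove \eqref{key}. Other letters play no role, so we compute $L_p(1^a2^b)$, calling the smaller letter $1$ both before and after the crossing. Let $w$ be a word with $b$ ones and $a$ twos. Let $Q$ be the set of its ones among the first $a$ positions, and put $r=|Q|$. Then $w$ has $r$ twos in the last $b$ positions.

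A contribution to the coefficient of $w$ is determined by the set $P\subset Q$ of the $p$ positions which keep the smaller letter in the first split. Let $N_<$ be the number of pairs in which an element of $P$ precedes an element of $Q\sm P$, and $N_>$ the number in which it follows one. Let $N_2$ be the number of pairs in which an element of $P$ precedes a $2$ of $w$ within the first $a$ positions. In the order in which they act, the four factors of $L_p$ contribute
\[
q^{-N_<-N_2},\qquad 1,\qquad q^{-\coinv w+N_2+pr},\qquad q^{N_>}.
\]
Since $\sum_Pq^{N_>-N_<}=\qb{r}{p}$, the coefficient of $w$ in $C^+(1^a2^b)$ is
\[
q^{-\coinv w}\sum_p(-1)^pq^{p(r-1)}\qb{r}{p}=q^{-\coinv w}\,\delta_{r,0},
\]
by the $q$-binomial theorem. The only word with $r=0$ is $2^a1^b$, and it has $\coinv w=0$. So $C^+(1^a2^b)=2^a1^b$. After the renaming of letters in Section 3, this is the first part of \eqref{key}.

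For the second part we use two symmetries. Reversing all words and replacing $q$ by $q^{-1}$ sends $\mg_{a,b}$ to $q^{-ab}\mg_{a,b}$ and $\spl_{a,b}$ to $q^{ab}\spl_{a,b}$. Transposition sends $\mg_{a,b}$ to $q^{ab}\spl_{a,b}$ and $\spl_{a,b}$ to $q^{-ab}\mg_{a,b}$. In both cases the powers of $q$ cancel in $L_p$, because
\[
p(b-p)-(b-p)a+(a-p)b-p(a-p)=0 .
\]
The first symmetry therefore fixes $L_p$ and takes $C^+$ to $C^-$, which gives $C^-(2^b1^a)=1^b2^a$. The second shows that the transpose of $C^-$ is $C^-$ with $a$ and $b$ exchanged. Hence the coefficient of $2^a1^b$ in $C^-w'$ equals the coefficient of $w'$ in $C^-(2^a1^b)=1^a2^b$. This is the second part of \eqref{key}.

\end{appendices}

\end{document}
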